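# A counting proof that the Bourgain–Delbaen space has Szlenk index ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach proved that the Bourgain–Delbaen space $X_{a,b}$, $a<1$, has finite $\varepsilon$-Szlenk index for every $\varepsilon>0$. We give a one-page proof from the definitions. It counts the terms of a block sequence that are large at a single coordinate. The same count gives the exact order of growth of the index.

## 1. Introduction

Fix $0<b<a<1$ and $\lambda>1$ with $a+2b\lambda\le\lambda$. Let $X=X_{a,b}\subset\ell_\infty$ be the real $\mathcal L_\infty$-space of Bourgain and Delbaen [BD], defined in Section 2. Let $B$ be the closed unit ball of $X^*$.

For a weak\*-closed set $K\subset B$, let $s_\varepsilon K$ be what remains after deleting all relatively weak\*-open subsets of $K$ of norm diameter less than $\varepsilon$. The index $\operatorname{Sz}(X,\varepsilon)$ is the least number of iterations of $s_\varepsilon$, a priori transfinite, that empties $B$.

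Alspach [A] uses Szlenk's original index $\eta(\varepsilon,B)$. There the derived set of $K$ consists of the weak\* limits $f$ of sequences $(f_n)\subset K$ such that $\lim f_n(y_n)\ge\varepsilon$ for some weakly null sequence $(y_n)$ in the unit ball of $X$. This forces $\liminf\|f_n-f\|\ge\varepsilon$, so $\eta(\varepsilon,B)\le\operatorname{Sz}(X,\varepsilon)$. His modified index, defined by $\varepsilon$-separated sequences, is likewise at most $\operatorname{Sz}(X,\varepsilon)$.

**Theorem A.**

1. $\operatorname{Sz}(X,\varepsilon)$ is finite for every $\varepsilon>0$.
2. $C(\omega^\omega)$ is not isomorphic to a quotient of $X$.
3. The coordinate functionals $(e_k^*)$ form a basis of $X^*$ equivalent to the unit vector basis of $\ell_1$.
4. If $a+b>1$, then $X$ contains no copy of $c_0$.

Part 1 is the main theorem of [A], and parts 2 and 3 are also proved there. Part 4 is quoted there from [BD], where $a+b>1$ is a standing assumption. We prove all four parts.

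### Previous proofs

Alspach describes the weak\* closure of $\{e_k^*\}$ and codes it by functions on a binary tree. He then passes to the convex hull using Choquet's theorem and an integral for ordinal-valued functions. Later theorems on Szlenk indices of convex hulls [LPR, C] can replace this last step. They are substantial results, and the analysis of the closure is still needed.

The shortest previous argument I know is due to Gasparis and is sketched at the end of Section 4 of [A]. It has three steps:

- The Alspach–Benyamini theorem [AB] on $\mathcal L_\infty$-spaces turns an infinite $\varepsilon$-index into a quotient map onto $C(\omega^\omega)$.
- A weakly null sequence with $\ell_1$ spreading model is lifted from $C(\omega^\omega)$ to $X$.
- Such a sequence is excluded by the proof of [BD, Lemma 5.3].

This argument gives no bound on the index.

For $a+b>1$, Haydon [H] proved that every infinite-dimensional closed subspace of $X$ contains $\ell_p$, where $a^q+b^q=1$ and $1/p+1/q=1$. Gasparis, Papadiamantis and Zisimopoulou [GPZ] gave another proof, using tree analyses of functionals and an auxiliary Tsirelson-type space.

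### What is new

We reduce part 1 to the counting inequality
$$\nu(u)\le \nu(u/a)+\nu(u/b)+2,$$
which is read directly from the formula defining $X$. **The whole proof of part 1 is Section 3.** It uses no quotient theorem, convex hull theorem, spreading model, tree or auxiliary norm. It also needs no prior knowledge of $X^*$, not even separability. Part 3 comes out as a by-product.

Two underlying ideas are old. Evaluating a coordinate on a block according to the block's position is the basic computation in these spaces [BD, GPZ]. The principle that upper estimates on blocks bound the Szlenk index is also well known; see [OSZ, Proposition 17]. Lemma 2 is an elementary form of that principle, proved here in full.

Section 5, which is not needed for Theorem A, shows that the counting argument loses only constants.

**Theorem B.** Let $q>0$ satisfy $a^q+b^q=1$, and put $G(\varepsilon)=\int_\varepsilon^1u^{-q}\,du$. For $0<\varepsilon<1$,
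$$\frac{G(\varepsilon)}{4\varepsilon}\le\eta(\varepsilon,B)\le\operatorname{Sz}(X,\varepsilon)\le 1+\frac{24\lambda}{b^q\varepsilon}\,G\Big(\frac{\varepsilon}{12\lambda}\Big).$$
Thus, as $\varepsilon\to0$, both indices have order $\varepsilon^{-q}$ if $a+b>1$, order $\varepsilon^{-1}\log(1/\varepsilon)$ if $a+b=1$, and order $\varepsilon^{-1}$ if $a+b<1$.

I claim no priority for the exponent $q$. It occurs in [BD, H], and [A] notes that Haydon's theorem gives a lower bound on the index. I do not know an earlier statement covering all three cases.

## 2. The space

This is the construction in [A, Section 2]. Put $d_0=0$, $d_1=1$, $d_2=2$ and $\Delta_n=\{k:d_{n-1}<k\le d_n\}$. For $n\ge2$, choose $d_{n+1}$ so that the elements of $\Delta_{n+1}$ are labelled bijectively by the tuples
$$(\sigma,i,m,\tau,j),\qquad \sigma,\tau=\pm1,\quad 1\le m<n,\quad 1\le i\le d_m,\quad 1\le j\le d_n.$$

Put $P_0=0$. For $s\ge1$ and a scalar sequence $x$, define $y=P_sx$ as follows. Set $y(k)=x(k)$ for $k\le d_s$, and set $y(2)=0$ if $s=1$. For every remaining $k$, with label $(\sigma,i,m,\tau,j)$, set
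$$y(k)=\sigma a\,y(i)+\tau b\,(y-P_my)(j).\tag{1}$$
Since $i,j,d_m<k$, this is a recursion on $k$, carried out for all $s$ and $x$ at once.

The linear map $P_s$ preserves the first $d_s$ coordinates and depends only on them. The recursion gives $P_sP_t=P_{\min(s,t)}$. Note that (1) holds whenever $k\in\Delta_{n+1}$, $n\ge2$ and $P_ny=y$.

We recall why $\|P_s\|\le\lambda$ on $\ell_\infty$. Let $\|x\|\le1$ and $y=P_sx$. We show $|y(k)|\le\lambda$ by induction on $k$, for all $s$ at once. Only the coordinates given by (1) need checking. If $m\ge s$, then $P_my=y$, so $|y(k)|=a|y(i)|\le\lambda$. If $m<s$, then $y(i)=x(i)$ and $P_my=P_mx$, so $|y(k)|\le a+2b\lambda\le\lambda$.

The space $X$ is the closure of $\bigcup_sP_s\ell_\infty$ in the supremum norm. Each $P_s\ell_\infty$ is $\lambda$-isomorphic to $\ell_\infty^{d_s}$, so $X$ is a separable $\mathcal L_\infty$-space. Also $P_sx\to x$ for every $x\in X$.

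## 3. Proof of the main theorem

A *block on* the integer interval $(s,t]$ is a vector $x\in X$ with $P_sx=0$ and $P_tx=x$. Such a vector vanishes on the first $d_s$ coordinates.

A *chain* of length $N$ is a sequence $x_1,\dots,x_N$ in the unit ball of $X$ such that $x_l$ is a block on $(t_{l-1},t_l]$, where $0=t_0<t_1<\dots<t_N$. We say that the chain *ends at* $t_N$. The empty chain ends at $0$.

**Lemma 1.** For every chain and every integer $r\ge0$,
$$\|x_1+\dots+x_N\|\le 2^{r+1}+Na^r.$$

*Proof.* For $u>0$ let
$$\nu(u)=\max_k\#\{l:|x_l(k)|>u\}.$$
Take $k\in\Delta_{n+1}$, $n\ge 2$, with label $(\sigma,i,m,\tau,j)$. Discard the terms $x_l$, at most two, whose intervals contain $m$ or $n+1$. Every other term falls into one of three cases.

- Its interval lies below $m$. Then $P_mx_l=P_nx_l=x_l$, so (1) gives $|x_l(k)|=a|x_l(i)|$.
- Its interval lies between $m$ and $n+1$. Then $P_nx_l=x_l$, $P_mx_l=0$ and $x_l(i)=0$, so (1) gives $|x_l(k)|=b|x_l(j)|$.
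- Its interval lies above $n+1$. Then $x_l(k)=0$.

For $k\le2$, only $x_1(k)$ and $x_2(k)$ can be nonzero. Hence
$$\nu(u)\le\nu(u/a)+\nu(u/b)+2.\tag{2}$$
Since $b<a$ and $\nu$ is nonincreasing, $\nu(a^{r+1})\le2\nu(a^r)+2$. Since $\nu(1)=0$, we get $\nu(a^r)\le2^{r+1}-2$. So at each coordinate fewer than $2^{r+1}$ terms exceed $a^r$ in modulus, and none exceeds $1$. ∎

**Lemma 2.** Let $\delta>0$ and $N\ge1$. If $\|x_1+\dots+x_N\|\le N\delta$ for every chain of length $N$, then $\operatorname{Sz}(X,6\lambda\delta)\le N$.

*Proof.* Let $K_h$ be the set of $f\in B$ for which there is no chain $x_1,\dots,x_h$ with $f(x_l)>\delta$ for all $l$. Each $K_h$ is weak\*-closed. We have $K_0=\emptyset$ and, by hypothesis, $K_N=B$. Since $s_\varepsilon$ preserves inclusions, it suffices to show that $s_{6\lambda\delta}K_{h+1}\subset K_h$.

Let $f\in K_{h+1}\setminus K_h$. Choose a chain $x_1,\dots,x_h$, ending at $t$, with $f(x_l)>\delta$ for all $l$. Because $P_t$ has finite rank, the set
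$$V=\{g\in K_{h+1}:\ g(x_l)>\delta\text{ for all }l,\ \ \|P_t^*(g-f)\|<\delta\}$$
is a relatively weak\*-open neighbourhood of $f$ in $K_{h+1}$.

Let $g\in V$. For $\|x\|\le1$ and $s>t$, the vector $(P_s-P_t)x/(2\lambda)$ extends the chain. Since $g\in K_{h+1}$, the value of $g$ on this vector is at most $\delta$. Letting $s\to\infty$ and taking the supremum over $x$ gives
$$\|g-P_t^*g\|\le2\lambda\delta.\tag{3}$$
Therefore $\operatorname{diam}V\le4\lambda\delta+2\delta<6\lambda\delta$, and $f\notin s_{6\lambda\delta}K_{h+1}$. ∎

**Proof of Theorem A, part 1.** Put $\delta=\varepsilon/(6\lambda)$. Choose $r$ with $a^r\le\delta/2$, and then $N$ with $2^{r+1}\le N\delta/2$. Lemmas 1 and 2 give $\operatorname{Sz}(X,\varepsilon)\le N$. ∎

## 4. The other parts of Theorem A

**Part 2.** Suppose that $T:X\to C([0,\omega^\omega])$ is onto, with $\|T\|\le1$. Then $\|T^*\mu\|\ge c\|\mu\|$ for all $\mu$ and some $c>0$. Let $\mathrm{ev}_\alpha$ denote evaluation at $\alpha$. The map $\alpha\mapsto T^*\mathrm{ev}_\alpha\in B$ is weak\*-continuous, and distinct points have images at distance at least $2c$.

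By induction, this map sends the $N$th Cantor–Bendixson derivative of $[0,\omega^\omega]$ into $s_{2c}^NB$. That derivative contains $\omega^N$. So $s_{2c}^NB\ne\emptyset$ for every $N$, contradicting part 1. ∎

**Part 3.** Given scalars $c_1,\dots,c_{d_t}$, apply $P_t$ to their sequence of signs. Evaluating at the resulting vector gives the first inequality in
$$\lambda^{-1}\sum|c_k|\le\Big\|\sum c_ke_k^*\Big\|\le\sum|c_k|.$$
The second is the triangle inequality.

It remains to show that the span of $(e_k^*)$ is dense. Let $f\in B$ and $\delta>0$, and take the sets $K_h$ from Lemma 2. By Lemma 1, $K_N=B$ for large $N$, so $f\in K_{h+1}\setminus K_h$ for some $h$. Then (3) gives $\|f-P_t^*f\|\le2\lambda\delta$ for some $t$. The functional $P_t^*f$ is a linear combination of $e_1^*,\dots,e_{d_t}^*$. ∎

**Part 4.** We use the lower estimate that Bourgain and Delbaen built into the construction. Suppose that $X$ contains $c_0$. The unit vector basis of $c_0$ is weakly null, so each $P_s$ sends it to a norm-null sequence. Passing to a subsequence, making a summable perturbation and rescaling, we obtain an infinite chain $(y_l)$ with $\inf\|y_l\|>0$ and with uniformly bounded finite subsums. The numbers
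$$L_s=\sup\Big\{\Big\|\sum_{l\in F}y_l\Big\|:F\subset(s,\infty)\text{ finite}\Big\}$$
decrease to some $L\in(0,\infty)$.

Fix $s$ and $0<c<L$. Choose a finite subsum $x$ with indices above $s$, and a coordinate $i$ with $|x(i)|>c$. Choose $m$ above all these indices with $P_mx=x$ and $i\le d_m$. Next choose a finite subsum $y$ with indices above $m$, and a coordinate $j$ with $|y(j)|>c$. Then $P_my=0$. Finally choose $n>m$ with $P_ny=y$ and $j\le d_n$.

Let $k\in\Delta_{n+1}$ have label $(\operatorname{sgn}x(i),i,m,\operatorname{sgn}y(j),j)$. By (1),
$$L_s\ge(x+y)(k)=a|x(i)|+b|y(j)|>(a+b)c.$$
Letting $s\to\infty$ and $c\to L$ gives $L\ge(a+b)L$. This is impossible when $a+b>1$. ∎

## 5. The count is sharp: proof of Theorem B

For $u>0$ define a finite list $W(u)$ of numbers. It is empty if $u\ge1$. For $u<1$ it is the concatenation
$$W(u)=\big(aW(u/a),\ bW(u/b),\ 1\big).$$
Let $M(u)$ be its length. Below, "induction on $u$" means induction on the least integer $r\ge0$ with $u\ge a^r$. By such an induction, the entries of $W(u)$ lie in $(u,1]$, and for $v\ge u$ exactly $M(v)$ of them exceed $v$.

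Both $M(u)+1$ and $u^{-q}$ satisfy $\varphi(u)=\varphi(u/a)+\varphi(u/b)$ for $u<1$. The inequalities $u^{-q}\le M(u)+1\le(bu)^{-q}$ hold on $[1,1/b]$, and hence on $(0,1/b]$ by induction. Since $M(u)\ge1$ for $u<1$,
$$\tfrac12u^{-q}\le M(u)\le b^{-q}u^{-q}\qquad(0<u<1).\tag{4}$$

### Upper bound

By (2) and induction on $u$, every chain satisfies $\nu(u)\le2M(u)$. Put $\delta=\varepsilon/(6\lambda)$. For a chain of length $N$ and any $k$,
$$\sum_l|x_l(k)|=\int_0^1\#\{l:|x_l(k)|>u\}\,du\le \frac{N\delta}{2}+2b^{-q}G(\delta/2).$$
So Lemma 2 applies with $N=\lceil4b^{-q}G(\delta/2)/\delta\rceil$. This gives the upper bound.

### Lower bound

Let $z_t=P_t\mathbf 1_{\Delta_t}$, which is a block on $(t-1,t]$. If $k\in\Delta_{n+1}$ has label $(\sigma,i,m,\tau,j)$, then
$$z_t(k)=\begin{cases}\sigma a\,z_t(i),&t\le m,\\ \tau b\,z_t(j),&m<t\le n,\\ 1,&t=n+1,\\ 0,&t>n+1.\end{cases}\tag{5}$$
Induction on $k$ gives $\|z_t\|=1$. The sequence $(z_t)$ tends to zero coordinatewise, so it is weakly null by part 3 of Theorem A. Let $D=\{3,5,7,\dots\}$.

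**Claim.** Let $W(u)=(w_1,\dots,w_M)$, let $t_1<\dots<t_M$ lie in $D$, and put $t_0=1$. There is $k\le d_{t_M}$ such that $z_{t_l}(k)=w_l$ for $1\le l\le M$, and $z_t(k)=0$ for all other $t\ge2$.

*Proof.* Use induction on $u$. If $u\ge1$, take $k=1$. Otherwise put $p=M(u/a)$. Apply the inductive hypothesis to $W(u/a)$ and $t_1,\dots,t_p$ to obtain a coordinate $i$. Apply it to $W(u/b)$ and $t_{p+1},\dots,t_{M-1}$ to obtain a coordinate $j$.

Put $m=t_p$ and $n=t_M-1$. Since all $t_l$ are odd, $1\le m<n$. Also $i\le d_m$ and $j\le d_n$. By (5), the element $k\in\Delta_{n+1}$ with label $(1,i,m,1,j)$ has the required properties. ∎

Now take $u=\varepsilon$ and put $N=\sum_l\lfloor w_l/\varepsilon\rfloor$. Since every $w_l>\varepsilon$, (4) gives
$$N\ge\frac1{2\varepsilon}\sum_lw_l\ge\frac1{2\varepsilon}\int_\varepsilon^1M(v)\,dv\ge\frac{G(\varepsilon)}{4\varepsilon}.$$

Let $B_h$ be the $h$th derived set of $B$ in the definition of $\eta(\varepsilon,B)$. We prove the following for $h=0,\dots,N$:

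> For every $A\subset D$ with $|A|=N-h$, some $f\in B_h$ satisfies $f(z_t)\ge\varepsilon$ for all $t\in A$.

For $h=0$, split $A$ into consecutive groups $A_1,\dots,A_M$ with $|A_l|=\lfloor w_l/\varepsilon\rfloor$. For each $(t_1,\dots,t_M)\in A_1\times\dots\times A_M$, the Claim gives a functional $e_k^*$. The average $f$ of these functionals lies in $B$. It satisfies $f(z_t)=w_l/|A_l|\ge\varepsilon$ for $t\in A_l$.

For the inductive step, let $|A|=N-h-1$. For each $t\in D\setminus A$, choose $f_t\in B_h$ for the set $A\cup\{t\}$. Pass to a subsequence along which $f_t$ converges weak\* and $f_t(z_t)$ converges. The weak\* limit lies in $B_{h+1}$ and is at least $\varepsilon$ on $z_s$ for every $s\in A$.

Thus $B_N\ne\emptyset$, so $\eta(\varepsilon,B)>N$. This proves Theorem B. ∎

**Remark.** Part 4 of Theorem A does need a condition on $a+b$. If $a+b<1$, then $q<1$. The bound $\nu\le2M$ then gives $\sum_t|z_t(k)|\le2b^{-q}/(1-q)$ for every $k$, so $(z_t)$ spans a copy of $c_0$.
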